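# Relaxation to stationary domains and the upper critical doping in voltage-biased semiconductor superlattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the long-time behavior of increasing field profiles in the discrete drift model of a doped superlattice under dc voltage bias. Above a doping $\nu_0$ that depends neither on the number $N$ of wells nor on the bias, every such profile either relaxes to a stationary state or ends in a small oscillation at the peak current. The amplitude of this oscillation tends to zero as the doping $\nu$ grows. It cannot occur if $N\le\log_2\ln\nu-C$, and it is realized by periodic solutions if $N\ge\log_2\ln\nu+C$, where $C$ is a constant. The doping that eliminates all oscillations of increasing profiles is therefore finite, but it grows doubly exponentially with $N$.

## I. Introduction

Sequential resonant tunneling gives a weakly coupled superlattice (SL) a range of negative differential conductivity. A strongly doped sample responds by splitting into a low-field and a high-field domain, and its current-voltage characteristic becomes a sawtooth [1,2]. At lower doping the domain wall travels and is recycled, so that the current oscillates [3]. Rate equations for the wells reproduce both regimes [4,5]; see Refs. [6,7] for reviews.

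The standard analytical criterion separating the two regimes is due to Wacker, Moscoso, Kindelan and Bonilla [8]. They showed that the discrete drift model has linearly stable domain states once the dimensionless doping satisfies
$$\nu\ge\frac{v_m(E_m-1)}{1-v_m},\tag{1}$$
where $(E_m,v_m)$ is the minimum of the velocity curve. Guided by simulations, they read (1) as an estimate of an upper critical doping at which oscillations cease.

Carpio *et al.* [9] extended this bound to a drift-diffusion model by a comparison principle for an infinite, current-biased SL. The depinning of the wall was described in terms of a single active well in Ref. [10]. Under voltage bias the comparison principle is lost. For that case Moscoso, Galán and Bonilla [11] obtained a phase diagram by numerical continuation and perturbation methods, with Hopf tongues at intermediate doping and multistability at high doping. The existence of a stable state does not exclude oscillations, however, and we know of no earlier proof that they cease at high doping.

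This leaves two questions. Does strong doping force the field to settle, even far from a stationary state? Can the required doping be chosen independently of the length of the sample?

We answer both for increasing field profiles, a class that contains every solution with a uniform initial field. A doping independent of $N$ stops the domain wall and excludes all large oscillations. No such doping excludes all periodic solutions: for large $N$, the threshold $\nu_c(N)$ for complete relaxation obeys
$$\exp(2^N/C)\le\nu_c(N)\le\exp(C\,2^N).\tag{2}$$

Section II sets up the model, and Sec. III constructs the stationary states near the tip of a sawtooth branch. Section IV contains the two theorems and Sec. V the conclusions. The amplitude estimate is proved in the Appendix.

## II. The model

We use the dimensionless equations of Ref. [8], with $N\ge2$ and $\epsilon=1/\nu$:
$$\dot E_i=I-F_i,\qquad F_i=n_i\,v(E_i),\qquad \sum_{i=1}^NE_i=N\phi,\tag{3}$$
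$$n_1=1+c,\qquad n_i=1+\epsilon(E_i-E_{i-1})\quad(i\ge2).$$
Here $\phi>0$ is the bias and $c>0$ is the fixed charge excess at the injecting contact. The bias condition makes the total current $I$ equal to the mean of the local currents $F_i$.

The velocity $v$ is real analytic on $[0,\infty)$ and N-shaped:

- $v(0)=0$, $v(1)=1$ and $v(E_m)=v_m>0$.
- $v'<0$ on $(1,E_m)$, and $v'>0$ on $[0,1)$ and $(E_m,\infty)$.
- $v''(1)<0<v''(E_m)$, and $v(E_h)=1+c$ for some $E_h$.

We write $E_+$ for the solution of $v(E_+)=1$ with $E_+>E_m$.

Throughout, $C$ denotes positive constants that depend only on $v$ and $c$ and may change from line to line. We assume $\nu\ge\nu_0(v,c)$, with $\nu_0$ large. The symbol $o(\cdot)$ refers to $\nu\to\infty$ and is uniform in $N$, $\phi$ and the solution.

A solution is *increasing* if $0\le E_1\le\dots\le E_N$. This property is preserved in time [8, Lemma 2], so increasing solutions are bounded and global. Differentiating $F_i$ gives
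$$\dot F_i=b_i(I-F_i)+a_i(F_{i-1}-F_i),\tag{4}$$
where $b_i=n_iv'(E_i)$, $a_1=0$, and $a_i=\epsilon v(E_i)$ for $i\ge2$. We shall use the following result [8, Lemma 3].

**(S)** *If all $b_i\ge0$ at a stationary state, then all its eigenvalues have negative real part.*

Let $\Omega$ be the set of limit points of an increasing solution as $t\to\infty$. It is compact, connected and invariant in both time directions. It has two further properties.

**Lemma 1.** *Let $\xi$ be a $C^1$ function of the fields and $x\in\xi(\Omega)$. Then $\Omega$ contains a point with $\xi=x$, $\dot\xi\ge0$, and a point with $\xi=x$, $\dot\xi\le0$.*

**Lemma 2.** *If the solution does not converge, then $v_m\le F_i\le1+c$ on $\Omega$ for all $i$. In particular $E_i\le E_h$ and $v(E_i)\ge1/C$ there.*

*Proof.* At an extreme value of $\xi$ on $\Omega$, invariance gives $\dot\xi=0$. The solution crosses any intermediate value infinitely often in both directions, and limit points of these crossings prove Lemma 1.

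For Lemma 2, suppose that the maximum of $F_i$ over $\Omega$ and $i$ exceeds $1+c$. A well with $E_j\le E_m$ has $F_j\le1+c$, so the maximizing well has $b_i>0$. At the maximum $\dot F_i=0$, and both terms in (4) are nonpositive. Hence $I=F_i$, so all the $F_j$ are equal. Thus $\Omega$ contains a stationary state with all $E_j>E_m$, and the solution converges by (S). The same argument applies to a minimum below $v_m$, because $F_j<v_m$ implies $E_j<1$. ∎

## III. Stationary states

Near the peak of $v$ we use the variables
$$U_i=\kappa\nu(E_i-1),\qquad J=\kappa\nu^2(I-1),\qquad \kappa=-v''(1)/2 .$$
For $i\ge2$ the stationary equation $F_i=I$ is the backward map of Refs. [5,8]. It now reads
$$U_{i-1}=G(U_i):=U_i-J-I\,Q(U_i),\qquad Q(U)=\kappa\nu^2\left[\frac1{v(1+U/\kappa\nu)}-1\right].\tag{5}$$
As $\nu\to\infty$, $Q\to U^2$ in $C^2[-1,1]$. Moreover $Q\ge U^2/C$ for fields in $(0,E_m]$, and $Q'\le0$ for $U\le0$. For $1\le I\le1+2\epsilon$ it follows that $G$ is concave on $[-1,1]$ and that
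$$G(U)\le0.26\quad(U\le0.6),\qquad G'(U)\ge0.4\quad(U\le0.26).\tag{6}$$

**Lemma 3.** *Let $2\le k\le N$. For $0\le u\le0.6$ there is a strictly increasing stationary state, analytic in $u$, with $U_k=u$ and*
$$1<I\le1+2\epsilon,\qquad E_1\le1-1/C,\qquad |E_i-E_+|\le C\epsilon\quad(i>k).$$

*Proof.* Iterate (5) from $U_k=u$. For $I=1$ all iterates lie in $[0,0.6]$, so $(1+c)v(E_1)>I$.

Now raise $I$. As long as the fields are positive, they increase strictly with $i$, and $I=F_2\le1+2\epsilon$. By (6), $dE_i/dI<0$ for $i<k$. Hence $E_1$ decreases to zero at a finite current, and the contact condition $(1+c)v(E_1)-I=0$ has a root. At any root $E_1\le1-1/C$, so the left side has negative derivative in $I$. The root is therefore unique and analytic in $u$.

For $i>k$, solve $F_i=I$ successively for the simple root $E_i$ near $E_+$. If $E_i>E_{i-1}$, then $v(E_i)<I$, which gives $E_{i+1}>E_i$. ∎

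Let $l\ge2$ be the first index with $U_l\ge-1$. For $2\le i<l$, Eq. (5) gives $|U_{i-1}|\ge|U_i|+U_i^2/C$. Thus $|U_i|$ grows at least geometrically toward the contact, and after a bounded number of steps $|U_i|/C$ is at least squared in each step. Since $|U_1|\le\kappa\nu$, we obtain
$$l\le\log_2\ln\nu+C,\qquad \sum_{i<l}\frac1{|U_i|}\le C,\qquad\sum_{i<l}(1-E_i)\le C.\tag{7}$$
The width of this contact layer is the origin of the double exponential in (2).

Put $L=k-l$ and $\Delta_i=U_i-U_{i-1}=J+IQ(U_i)$. Then $LJ\le U_k-U_l\le1.6$. For $L\ge160$ this gives
$$J\le\frac{1.6}{L}\le0.01,\qquad\sum_{i=l}^k\Delta_i\le3,\qquad\sum_{i=l}^kU_i^2\le C.\tag{8}$$

## IV. Stability and oscillations

There are constants $\nu_0$ and $C$, depending only on $v$ and $c$, such that the following statements hold for all $\nu\ge\nu_0$.

**Theorem A.** *For every $N\ge2$ and $\phi>0$, an increasing solution converges to a stationary state unless all of the following hold.*

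*(i) $N>\log_2\ln\nu-C$.*

*(ii) $|\limsup_{t\to\infty} I-1|\le C\nu^{-2}$.*

*(iii) The bias lies in a set of measure at most $C\sqrt{N/\nu}$ that does not depend on the solution.*

*(iv) For every $i$,*
$$\limsup_{t\to\infty}E_i-\liminf_{t\to\infty}E_i\le C\frac{\ln\nu}{\sqrt\nu},\qquad\text{and}\qquad\liminf_{t\to\infty}I\ge1-C\frac{\ln^2\nu}{\nu}.$$

**Theorem B.** *Let $k$ be an integer with $\max\{\sqrt N,\ \log_2\ln\nu+C\}\le k\le N$. Then there is a nonconstant, periodic, increasing solution at some bias with*
$$\left|\phi-\frac kN-\Bigl(1-\frac kN\Bigr)E_+\right|\le\frac C{\sqrt N}.\tag{9}$$

### A. Relaxation for sufficiently large $\nu$

In proving Theorem A we may assume the bounds of Lemma 2. Let $[p_i,q_i]$ be the range of $E_i$ on $\Omega$. Both $p_i$ and $q_i$ are nondecreasing in $i$.

Put $\alpha=(2+c)\epsilon$. Fix a constant $K\ge1$ such that $|v'|\ge20\alpha$ at all points of $[0,E_h]$ whose distance from both $1$ and $E_m$ is at least $K\epsilon$. We first show that a single active well cannot sustain an oscillation.

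**Lemma 4.** *Suppose that, for some $k$, every $i\ne k$ satisfies $q_i\le1-K\epsilon$ or $p_i\ge E_m+K\epsilon$. Then the solution converges.*

*Proof.* The solution eventually stays in a box slightly larger than $\prod[p_i,q_i]$. Outside this box redefine $F(E)$ as $F(\hat E)+E-\hat E$, where $\hat E$ is the nearest point of the box. For any two profiles with difference $e=E-E'$ we then have
$$F_i(E)-F_i(E')=d_ie_i-\alpha_ie_{i-1},\qquad0\le\alpha_i\le\alpha,\qquad d_i\ge10\alpha\ \ (i\ne k),\tag{10}$$
with $\alpha_1=0$.

Define the quasistatic profile $\pi(s)$ by
$$\pi_k=s,\qquad F_i(\pi)=\bar I\quad(i\ne k),\qquad\sum\pi_i=N\phi .$$
For given $\bar I$ the first two conditions can be solved successively. Each $\pi_i$ with $i\ne k$ increases from $-\infty$ to $\infty$ with $\bar I$, so the last condition fixes $\bar I$ uniquely.

By (10), $\pi(s)-\pi(s')$ is the sum of two vectors. The first is driven by $e_k=s-s'$ at fixed $\bar I$ and has $\ell^1$ norm at most $\frac{10}9|s-s'|$. The second is driven by the change of $\bar I$ at $e_k=0$. Its components have one sign, and their sum cancels that of the first vector. Hence $|\pi'|\le3$ in the Euclidean norm, whatever the value of $N$.

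Put $\pi=\pi(E_k)$ and $y=E-\pi$. Since $y_k=0$ and $\sum y_i=0$, Eq. (10) gives
$$-y\cdot\dot E=y\cdot[F(E)-F(\pi)]\ge9\alpha|y|^2,\qquad\text{so}\qquad9\alpha|y|\le|\dot E|.\tag{11}$$
Writing $F_i=F_i(E_i,E_{i-1})$, define
$$W=\sum_i\int_{\pi_i}^{E_i}F_i(x,\pi_{i-1})\,dx+\int_0^{E_k}F(\pi(s))\cdot\pi'(s)\,ds .$$
For almost all $t$,
$$\dot W=\sum_iF_i(E_i,\pi_{i-1})\dot E_i+\sum_i\int_{\pi_i}^{E_i}\partial_tF_i(x,\pi_{i-1})\,dx .$$
Using $F(E)\cdot\dot E=-|\dot E|^2$ together with (10) and (11), we find
$$\dot W\le-|\dot E|^2+\alpha|y||\dot E|+3\alpha|y||\dot E|\le-\tfrac12|\dot E|^2 .\tag{12}$$
Thus $W$ decreases to a limit $W_\infty$, and $\dot E\to0$, $y\to0$. If $p_k=q_k$, the solution converges.

If $p_k<q_k$, every $\pi(s)$ with $s\in[p_k,q_k]$ belongs to $\Omega$ and has $W=W_\infty$. While $E_k$ is in this interval,
$$W-W_\infty=\sum_{i\ne k}\int_{\pi_i}^{E_i}[F_i(x,\pi_{i-1})-\bar I]\,dx\le C|y|^2\le C\nu^2|\dot E|^2 .$$
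With (12) this gives $|\dot E|\le-C\nu\,\frac d{dt}\sqrt{W-W_\infty}$. The distance covered during a late visit to the interval therefore tends to zero. This is impossible, because $E_k$ crosses its middle third infinitely often. ∎

The last step is Łojasiewicz's length argument, applied near a curve of equilibria as in Ref. [12]. The next lemma shows that the charge of the domain wall keeps the wells behind it away from the minimum of $v$.

**Lemma 5.** *Let $k<N$, $q_i\le1$ for $i<k$, and $p_k\ge1-\epsilon^{1/3}$. Suppose that (a) $p_k\ge1+K\epsilon$, or (b) $q_{k+1}\ge E_m+\sqrt\epsilon$. Then $p_{k+1}\ge E_m+K\epsilon$.*

*Proof.* Put $z=E_k-E_m$. On $\Omega$ we have $v(E_k)-v_m\ge z^2/C$. If $|z|\le(E_m-1)/2$, we also have $n_k-1\ge\epsilon/C$. Hence
$$F_k-v_m\ge(\epsilon+z^2)/C .$$
Let $\theta<1$ be a small constant and $\sqrt\epsilon\le\theta$. If $|E_{k+1}-E_m|\le\theta\sqrt\epsilon$, then $F_{k+1}-v_m\le C\epsilon(\theta^2+|z|)$. Under this condition, therefore,
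$$F_{k+1}-v_m<\rho(z)(F_k-v_m),\qquad\rho(z)=C_1\frac{\epsilon(\theta^2+|z|)}{\epsilon+z^2},\tag{13}$$
with $C_1$ independent of $\theta$. We have
$$\rho\le C(\theta^2+\sqrt\epsilon),\qquad\int_{-E_h}^{E_h}\rho\le C(\theta^2\sqrt\epsilon+\epsilon\ln\nu).$$
Choose $\theta$, and then $\nu_0$, so that $\rho<1$ and this integral is at most $\theta\sqrt\epsilon/4$.

Consider $\xi=E_{k+1}-E_m-\int_{-E_h}^z\rho$. At a point of $\Omega$ with $\xi=\theta\sqrt\epsilon/2$, inequality (13) applies. Since $I\ge v_m$, it gives
$$\dot\xi=(1-\rho)(I-v_m)+\rho(F_k-v_m)-(F_{k+1}-v_m)>0 .$$
By Lemma 1, $\xi$ omits the value $\theta\sqrt\epsilon/2$ on $\Omega$. It now suffices to find one point of $\Omega$ with $E_{k+1}\ge E_m+\theta\sqrt\epsilon$, for then $\xi>\theta\sqrt\epsilon/2\ge K\epsilon$ on all of $\Omega$.

In case (b) such a point is given. In case (a), take a point where $E_{k+1}-E_k$ is maximal, so that $F_k=F_{k+1}$. Inequality (13) excludes $|E_{k+1}-E_m|\le\theta\sqrt\epsilon$. If $E_{k+1}<E_m-\theta\sqrt\epsilon$, then $v'\le-\epsilon$ on $[E_k,E_{k+1}]$ and $n_k>1$, so
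$$F_{k+1}\le v(E_{k+1})+\epsilon(E_{k+1}-E_k)\le v(E_k)<F_k .$$
This is excluded too, so the chosen point has the required property. ∎

*Proof of Theorem A.* Suppose that the solution does not converge. Let $k$ be the first index with $q_k>1-K\epsilon$. By Lemma 4 it exists and $k<N$. By Lemmas 5(a) and 4, $p_k<1+K\epsilon$. Thus the range of $E_k$ meets $[1-K\epsilon,1+K\epsilon]$.

*Step 1: the state of maximal current.* Let $I_+=\max_\Omega I$, attained at a profile $A\in\Omega$. Put $h_1=(1+c)v$ and $h_i=v$ for $i\ge2$. Since the profile is increasing and bounded by $E_h$,
$$F_i\ge h_i(E_i),\qquad\sum_i[F_i-h_i(E_i)]\le C\epsilon\qquad\text{on }\Omega.\tag{14}$$
Because $F_i$ decreases with $E_{i-1}$, Lemma 1 with $\xi=E_i$ gives
$$h_i(x)\le I_+,\qquad F_i(x,q_{i-1})\le I_+\qquad(p_i\le x\le q_i).\tag{15}$$
Taking $i=k$ and $|x-1|\le K\epsilon$, we obtain
$$I_+\ge1+\eta-C\epsilon^2,\tag{16}$$
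where $\eta=\epsilon(1-q_{k-1})$ if $k\ge2$, and $\eta=c$ if $k=1$. From $\sum F_i(A)=NI_+$, (14) and (15) we also get
$$\sum_i|I_+-h_i(A_i)|\le C\epsilon .\tag{17}$$

Let $M\ge k-1$ be the number of wells with $A_i\le E_m$. Then (15)–(17) imply
$$A_k\ge1-C\sqrt\epsilon,\qquad A_i\ge E_+-C\epsilon\quad(i>M),\qquad\sum_{i>M}(q_i-A_i)\le C\epsilon.\tag{18}$$

*Step 2: the high-field wells.* Put $X_i=F_i-I_+$ and $X_i^+=\max(X_i,0)$. By (14) and (15), $X_1\le0$ and $\sum X_i^+\le C\epsilon$ on $\Omega$. Define
$$S=\sum_{i:\,E_i>E_m}X_i^+ .$$
A well that contributes to $S$ has $v(E_i)\ge1-C\epsilon$. It is therefore far from $E_m$ and has $b_i\ge1/C$. So $S$ is Lipschitz along orbits in $\Omega$, and (4) gives, almost everywhere,
$$\dot S\le-S/C+C\epsilon\sum_i X_i^+\le-S/C+C\epsilon^2 .$$
These orbits are bounded for all negative times, so $S\le C\epsilon^2$ on $\Omega$. In particular,
$$\sum_{i\le M}F_i(A)\ge MI_+-C\epsilon^2.\tag{19}$$

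*Step 3: the low-field wells.* Let $k\ge2$ and $D=\sum_{i<k}(q_i-A_i)$. Consider $\sum_{i<k}F_i-\epsilon E_{k-1}$ as a function of $E_1,\dots,E_{k-1}$. On the segment from $A$ to $q$, each of its partial derivatives is at least $v'(E_i)-\epsilon\ge\epsilon$. With (15) this gives
$$\sum_{i<k}F_i(A)\le(k-1)I_+-\epsilon(q_{k-1}-A_{k-1})-\epsilon D.\tag{20}$$
If $M=k-1$, then (19) and (20) give $D\le C\epsilon$.

If $M\ge k$, we use $v\le1$ and $v(x)+\epsilon(x-1)\le1+C\epsilon^2$ on $[0,E_m]$ to obtain
$$\sum_{i=k}^MF_i(A)\le\sum_{i=k}^Mv(A_i)+\epsilon(A_M-A_{k-1})\le M-k+1+\epsilon(1-A_{k-1})+C\epsilon^2 .$$
Adding (20) and using (19) yields $(M-k+1)(I_+-1)+\epsilon D\le\eta+C\epsilon^2$. By (16),
$$(M-k)(I_+-1)+\epsilon D\le C\epsilon^2.\tag{21}$$

*Step 4: at least two wells are at the peak.* Suppose $M\le k$. Then $D\le C\epsilon$ (with $D=0$ if $k=1$), and (18) gives $\sum_{i\ne k}(q_i-A_i)\le C\epsilon$. The bias condition forces
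$$p_k\ge A_k-C\epsilon\ge1-C\sqrt\epsilon .$$
Also $q_{k+1}\ge E_+-C\epsilon$. Lemmas 5(b) and 4 then give convergence, a contradiction.

Hence $M>k$. This excludes $k=1$, for which (16) and (17) would give $v(A_2)>1$. Now (21) and (16) yield
$$|I_+-1|\le C\epsilon^2,\qquad1-q_{k-1}\le C\epsilon,\tag{22}$$
which proves (ii).

*Step 5: counting the wells.* For $i<k$ put $r_i=\nu(1-q_i)\ge1$. By (15) and (22), for $2\le i<k$,
$$\epsilon(q_i-q_{i-1})\le\frac{I_+}{v(q_i)}-1\le C\epsilon^2+C(1-q_i)^2 .$$
Thus $r_{i-1}\le C_2r_i^2$ for a constant $C_2\ge1$, and so
$$C_2r_1\le(C_2r_{k-1})^{2^{k-2}} .$$
Here $r_{k-1}\le C$ by (22), whereas $(1+c)v(q_1)\le I_+$ gives $r_1\ge\nu/C$. Therefore $k\ge\log_2\ln\nu-C$, which proves (i).

For (iii) we may assume $N\le\nu$, since $\phi\le E_h$ in any case. Then (17) and (22) give $\sum|1-h_i(A_i)|\le C\epsilon$. Let $E_c<1$ solve $(1+c)v(E_c)=1$. It follows that
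$$|A_1-E_c|+\sum_{i=2}^M(A_i-1)^2+\sum_{i>M}|A_i-E_+|\le C\epsilon .$$
By the Cauchy–Schwarz inequality, $N\phi$ is within $C\sqrt{N\epsilon}$ of one of the at most $N$ numbers $E_c+M-1+(N-M)E_+$. This proves (iii). Statement (iv) is proved in the Appendix. ∎

### B. Oscillatory instability for sufficiently large $N$

To prove Theorem B, we show that the family of Lemma 3 loses stability before it reaches a turning point. An oscillatory onset near the velocity peak is familiar from asymptotic studies of long Gunn devices [13]. Here we need estimates that are uniform in both $N$ and $\nu$.

By (7), a large constant in the hypothesis of Theorem B makes $L=k-l$ as large as we wish. Moreover $\sqrt N\le k\le Ll\le L\sqrt\nu$, so
$$\epsilon N\le L^2.\tag{23}$$

The eigenvalue problem is
$$(\lambda+a_i+b_i)e_i=j+a_ie_{i-1},\qquad\sum e_i=0,\tag{24}$$
where $a_i+b_i=a_iG'(U_i)$ for $i\ge2$. By (6) and Lemma 3, $a_i+b_i>0$ for $i\ne k$.

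Let $\lambda\ge0$ be real. If $j=0$, then $e_i=0$ for $i<k$ and the remaining $e_i$ have one sign, so $e=0$. We may therefore set $j=1$, which determines $e_i(\lambda)>0$ for $i<k$. For $i>k$ we have $b_i\ge1/C$, and hence
$$\sum_{i>k}e_i=R+Te_k,\qquad0\le R\le CN,\qquad0\le T\le1 .$$
Thus $\lambda$ is an eigenvalue exactly when it is a zero of
$$\chi(\lambda)=\lambda+a_kG'(u)+Y(\lambda),\qquad Y=\frac{(1+T)(1+a_ke_{k-1})}{R+\sum_{i<k}e_i}>0.\tag{25}$$
Here $a_kG'(u)=\epsilon[1-2u+o(1)]$. The function $Y$ is the admittance that the rest of the sample presents to well $k$. It is much larger for static perturbations than for growing ones.

**Lemma 6.** *There is a constant $\gamma\in(0,0.3]$, depending only on $v$ and $c$, such that for $L\ge160$ and $0.4\le u\le0.6$,*
$$Y(0)\ge\gamma\epsilon,\qquad Y(\gamma\epsilon/4)\le C\epsilon/L .$$

*Proof.* Put $g_i=\epsilon e_i(0)$. For $l<i<k$, Eq. (24) and the concavity of $G$ give
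$$G'(U_i)\,g_i\ge1+g_{i-1},\qquad\Delta_{i-1}=G(U_i)-G(U_{i-1})\ge G'(U_i)\,\Delta_i .$$
Consequently
$$\frac{g_i}{\Delta_i}\ge\frac{g_{i-1}}{\Delta_{i-1}}+\frac1{\Delta_{i-1}}.\tag{26}$$
By (5) and (8), $U_{k-1}\ge0.22$, and so $\Delta_{k-1}\ge0.04$. Now (26), (8) and the Cauchy–Schwarz inequality yield
$$\sum_{i=l}^{k-1}g_i\le75\,g_{k-1},\qquad g_{k-1}\ge0.04\sum_{i=l}^{k-2}\frac1{\Delta_i}\ge\frac{(L-1)^2}{75}.$$
For $i<l$, induction in (24) gives $e_i(0)\le\max_{i'\le i}1/b_{i'}\le C/(1-E_i)$. Hence $\sum_{i<l}g_i\le C$ by (7). Also $\epsilon R\le CL^2$ by (23). The denominator of $Y(0)$ is therefore at most $C\nu g_{k-1}$, while its numerator is at least $g_{k-1}/2$. This proves the first inequality and fixes $\gamma$.

Now let $\lambda=\gamma\epsilon/4$. Wells with $U_i\le\gamma/24$ have $\lambda+b_i\ge\gamma\epsilon/8$, so by induction $\epsilon e_i\le8/\gamma$. The other wells $i<k$ have $\Delta_i\ge\gamma^2/C$, so their number is bounded by (8). For each of them (6) gives $\epsilon e_i\le3(1+\epsilon e_{i-1})$. The numerator of $Y(\lambda)$ is thus at most $C$.

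For $l\le i<k$ we have $\lambda+a_i+b_i\le4\epsilon$, so $e_i\ge\nu/4$. The denominator is thus at least $L\nu/4$. ∎

We shall use the Hopf theorem for multiple eigenvalues [14,15] in the following form. Consider a smooth one-parameter family of vector fields and equilibria with no zero eigenvalue. Suppose that imaginary eigenvalues occur at an isolated parameter value, and that the number of eigenvalues with positive real part changes there. Then nonconstant periodic solutions accumulate at that equilibrium and parameter value.

*Proof of Theorem B.* Put $u_*=\frac12+\frac\gamma4$. Then $\chi(0)>0$ for all $u\in[0,u_*]$. For $u\le0.4$ this holds because $G'(u)>0$, and for larger $u$ it follows from Lemma 6. So zero is never an eigenvalue on this part of the family.

At $u=0$ the state is stable by (S). At $u=u_*$,
$$\chi(\gamma\epsilon/4)\le\epsilon\,[-\gamma/4+o(1)+C/L]<0$$
for large $L$, so there is a positive eigenvalue.

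The product $\prod_{i<j}(\lambda_i+\lambda_j)$ over the eigenvalues is analytic in $u$ and is nonzero at $u=0$. Imaginary eigenvalues therefore occur at only finitely many $u\in[0,u_*]$. At one of these values the number of unstable eigenvalues must change, and the Hopf theorem supplies periodic solutions. They are increasing, because the stationary profile is strictly increasing.

It remains to locate the bias. Equations (7) and (8) give $\sum_{i\le k}|E_i-1|\le C\sqrt N$. For $i>k$, the equation $F_i=I$ gives
$$|E_i-E_+|\le C(I-1)+C\epsilon(E_i-E_{i-1}).$$
By (8) and (23), the sum of these terms is at most $CN\epsilon^2/L+C\epsilon\le C\sqrt N$. This proves (9). ∎

### C. Consequences for the upper critical doping

Let $\nu_c(N)$ be the supremum of the dopings at which some increasing solution, at some bias, fails to converge. Theorem A(i) gives $\nu_c(N)\le\exp(C2^N)$ for every $N\ge2$. Theorem B with $k=N$ gives a periodic solution at *every* doping in the interval
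$$\nu_0\le\nu\le\exp(2^N/C).$$
This interval is nonempty for large $N$, which proves (2). Equivalently,
$$\log_2\ln\nu_c(N)=N+O(1).$$

At fixed $\nu\ge\nu_0$, the biases (9) become dense in the whole plateau $[1,E_+]$ as $N\to\infty$. Neither (1) nor any other bound independent of $N$ can therefore exclude Hopf bifurcations and periodic solutions.

## V. Conclusions

For increasing profiles, the upper critical doping has two different meanings. A doping independent of length and bias confines every field, at late times, to a narrow interval. It thus rules out the recycling of domain walls, which is the effect that Ref. [8] inferred from simulations. Removing every oscillation requires a doping that is doubly exponential in the number of wells.

The second scale comes from the contact layer. At the peak current, the distance of the field from the peak, measured in units of $1/\nu$, is roughly replaced by its square root from one well to the next. About $\log_2\ln\nu$ wells are needed before it is of order one, and only the wells beyond them support the instability.

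We have not evaluated $\nu_0$, and we do not claim that it is close to (1). The amplitude bounds need not be optimal, and nonmonotone profiles are not covered. We have also not determined the stability of the periodic solutions in Theorem B. Their existence therefore does not conflict with simulations that find no attracting oscillation at high doping.

## Appendix: Proof of the amplitude estimate

We continue with the nonconvergent solution of Sec. IV A. By Steps 4 and 5, $M\ge4$ and $q_1\le1-1/C$. From (15), (17), (18) and (22),
$$|A_i-1|\le C\sqrt\epsilon\quad(2\le i\le M),\qquad(q_1-A_1)+\sum_{i>M}(q_i-A_i)\le C\epsilon.\tag{A1}$$
Estimates valid on $\Omega$ hold along the solution at late times, with larger constants, and we consider only such times. Abbreviate $h_i(E_i)$ by $h_i$, and put
$$\sigma=\sqrt\epsilon\,\ln\nu,\qquad\tau=(\ln\nu)^{3/2}/\sigma,\qquad y_1=v(1+3\sigma),\qquad y_2=v(1+\sigma/2).$$

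**1. An almost monotone quantity.** We adapt the Lyapunov functionals of Novick-Cohen and Pego [16], which apply exactly when $\epsilon=0$. For $y_1\le y\le y_2$ let
$$H_y=\sum_i\operatorname{meas}\{x\in[0,E_i]:h_i(x)\le y\}.$$
For almost all $t$,
$$\dot H_y=\sum_{h_i\le y}(I-F_i)=\sum_{h_i>y}(F_i-I).$$
If $I\le y$, the second form is nonnegative. If $I>y$, the first is at least $\sum(y-h_i)^+-C\epsilon$ by (14). So $H_y$ can decrease only when $\sum(y-h_i)^+\le C\epsilon$.

Let $x_1<x_2<x_3$ be the roots of $v=y$. For $i\ge2$, the $i$th term of $H_y$ is within $C(y-h_i)^+/\sigma$ of either $x_1$ or $x_1+x_3-x_2$. The first term is within $C(y-h_1)^+$ of a constant. Hence $H_y$ can decrease only within a distance $C\epsilon/\sigma$ of an arithmetic progression with spacing $x_3-x_2\ge1/C$. It can therefore never fall by more than $C\epsilon/\sigma$.

It follows that $H=\int_{y_1}^{y_2}H_y\,dy$ never falls by more than $C\epsilon\sigma$. Being bounded, $H$ varies by at most $C\epsilon\sigma$ at late times.

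Let $\psi(x)$ be the point of $[y_1,y_2]$ nearest to $x$, and put $\delta=\max_i|\psi(I)-\psi(h_i)|$. Using $\sum\dot E_i=0$ and (14), we find
$$\dot H=\sum_i[\psi(I)-\psi(h_i)](I-F_i)\ge\delta^2-C\epsilon\delta\ge\delta^2/2-C\epsilon^2 .$$
Since $\epsilon\tau=o(\sigma)$, every late time interval of length at most $\tau$ satisfies
$$\int\delta\,dt\le C\sqrt{\tau\epsilon\sigma}=o(\sigma).\tag{A2}$$

**2. The bound $q_M\le1+2\sigma$.** If this fails, there are arbitrarily late passages of $E_M$ from $1+\sigma$ to $1+2\sigma$, during which $E_M$ stays between these values. Throughout such a passage, $h_M$ is at least $\sigma^2/C$ away from both $y_1$ and $y_2$. Hence
$$x-h_M\le C\,|\psi(x)-\psi(h_M)|\qquad\text{for }x\le1+C\epsilon^2 .$$
Taking $x=I$ and $x=h_j$ gives
$$\dot E_M\le C\delta,\qquad\dot E_M-\dot E_j\le C\delta+C\epsilon\quad(2\le j<M).\tag{A3}$$

By (A2) and (A3), the passage lasts longer than $\tau$. By (A2) again, $\delta=o(\sigma^2)$ at some time $t_*$ within $\tau/2$ of its start. At that time $h_i=h_M+o(\sigma^2)$ for all $i$, so
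$$E_i-1=\pm(E_M-1)+o(\sigma)\qquad(2\le i\le M).$$
Let $j$ be the first of these wells with the plus sign. If $j=M$, then (A1) gives
$$\sum_i(E_i-A_i)\le[E_M-1+o(\sigma)]-(M-2)[E_M-1-o(\sigma)]<0,$$
which violates the bias condition.

If $j<M$, then (A2) and (A3) keep $E_j$ and $E_{j+1}$ in $[1+\sigma/2,1+2\sigma]$ for $t_*\le t\le t_*+\tau/2$. In that range $v'\le-\sigma/C$. The differences $w_i=E_i-E_{i-1}$ therefore obey
$$\dot w_{j+1}=F_j-F_{j+1}\ge\sigma w_{j+1}/C+\epsilon w_j/2 .$$
At $t_*$ we have $w_j\ge\sigma/2$. All $|\dot E_i|$ are at most $C$, so $w_j\ge\sigma/4$ for a time $\sigma/C$, after which $w_{j+1}\ge\epsilon\sigma^2/C$. By the time $t_*+\tau/2$ this difference has grown by a further factor of at least $\exp[(\ln\nu)^{3/2}/C]$. That factor exceeds every power of $\nu$ as $\nu\to\infty$, which contradicts $w_{j+1}\le2\sigma$.

**3. The lower bound on the current.** Let $\mu=\min_iF_i$. Start at a late time at which the solution is so close to $A$ that $\mu\ge1-C\epsilon>y_1$, and after which $E_M<1+3\sigma$.

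As long as $\mu>v(1+4\sigma)$, the wells $i>M$ have $v(E_i)\ge1-o(1)$ and cannot reach $E_m$. Suppose that in addition $\mu<y_1$. A well attaining the minimum then has $v(E_i)<y_1$, so it lies outside $[1,E_m]$. Thus $b_i>0$, and (4) gives $\dot F_i\ge0$. Consequently $\mu$ never falls below $y_1$.

On $\Omega$ we now have $I\ge y_1\ge1-C\sigma^2$. By (14), (15) and (22), also $|h_i-1|\le C\sigma^2$. The range of $E_i$ is an interval, and $h_i-1$ has at most double zeros, so $q_i-p_i\le C\sigma$. This is statement (iv). ∎
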